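\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\e}{\epsilon}
\newcommand{\qed}{\Box}
\newcommand{\lvs}{\vskip2mm}

\begin{document}

\noindent{\Large\bf Residually finite dimensional Hopf algebras need not be flat over Hopf subalgebras}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\bf Abstract:} Over every field we construct a finitely generated, residually finite dimensional Hopf algebra $H$ which is not flat, on either side, over a finitely generated Hopf subalgebra $K$. The antipode satisfies $S^4=id$, and $S^2=id$ in positive characteristic. In characteristic zero $H$ has an inner faithful representation of dimension $64$. Thus Montgomery's question on faithful flatness has a negative answer even for weakly finite Hopf algebras with antipode of finite order. The algebra $H$ is associated to two vertex models, and $K$ to a third one, obtained from them by fusion.

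\section*{Introduction}

Let $K$ be a Hopf subalgebra of a Hopf algebra $H$ over a field $k$. The role of Lagrange's theorem is played for $K\subset H$ by the statement
$$H\mbox{ is faithfully flat as a $K$-module}\qquad(\star)$$
Kaplansky conjectured that $H$ is always free over $K$. This is false already for commutative $H$, and Montgomery asked whether $(\star)$ always holds (\cite{mo}, Question 3.5.4). It does if $H$ is commutative or cocommutative \cite{t2}, pointed \cite{ra}, finite dimensional \cite{nz}, or cosemisimple \cite{c2}.

Two kinds of counterexamples are known. In those of Schauenburg \cite{sc} the antipode of $K$ is not bijective. In those of Skryabin \cite{s4} the subalgebra $K$ is finite dimensional, and $H$ is not weakly finite: there are square matrices $a,b$ over $H$ with $ab=1\neq ba$. When $H$ satisfies a finiteness condition one has on the contrary several positive results, all due to Skryabin. A weakly finite $H$ is free over any finite dimensional $K$ \cite{s1}. If $H$ is residually finite dimensional, i.e.\ if its finite dimensional representations separate its elements, then $(\star)$ holds when $H$ and $K$ are noetherian \cite{s2}, and also when $H$ has an artinian ring of fractions and $K$ satisfies a polynomial identity \cite{s3}.

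These results leave the following problem, which to our knowledge was open. Assume that the antipodes of $H$ and $K$ are bijective. Does $(\star)$ hold whenever $H$ is weakly finite, or at least whenever $H$ is residually finite dimensional? We prove that the answer is no (Th.\ 4.1):
\lvs
{\em Over any field there exist finitely generated, residually finite dimensional Hopf algebras $K\subset H$, with $S^4=id$, such that $H$ is neither left nor right flat over $K$. In positive characteristic one may take $S^2=id$.}
\lvs
The obstruction is a square matrix over $K$ which is invertible over $H$ but not over $K$. Such a matrix is found as follows. Let $v,w\in M_n(H)$ be corepresentations. Their tensor product acts on $M_n(k)$ by $X\mapsto vXw^t$. Let $D\subset M_n(k)$ be an invariant subspace, and let $K$ be the Hopf subalgebra generated by the coefficients of $D$. If $X_0\in D$ is invertible, then
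$$\Phi=vX_0w^t$$
has entries in $K$ and is invertible over $H$. We will show that $\Phi^{-1}$ cannot have entries in $K$ if there is a representation of $H$, over a valued field, in which $D$ and all its iterated duals have integral coefficients, while the determinant of $vw^t$ is not a unit.

This last condition involves only a few numerical matrices. We satisfy it with two rational vertex models whose spectral parameters differ by $1$. Their singularities cancel on the space $D$ of (super)symmetric matrices, but not in the determinant. The minimal model construction of Banica \cite{ba}, now known as the Hopf image \cite{bb}, turns these matrices into a Hopf algebra, which is residually finite dimensional because it is minimal.
\lvs
{\em Comments.} The only combination of a characteristic and of a condition $S^2=id$ or $S^4=id$ which is not covered is that of $S^2=id$ in characteristic zero. We do not know what happens in that case. In the last section we show that our inclusion can be shrunk to an epimorphism, so that $K$ cannot be recovered from the quotient $H/K^+H$.

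\section{Minimal models}

All antipodes will be bijective, and Hopf ideals and Hopf subalgebras are required to be stable under both $S$ and $S^{-1}$. When $S$ has finite order, as in our final examples, these are the usual notions. We write $\Delta(x)=\sum x_1\otimes x_2$.

We fix a field extension $L$ of $k$. By a representation of a Hopf $k$-algebra $H$ we mean a morphism of $k$-algebras $\pi:H\to M_d(L)$. The tensor product and the dual of representations are
$$(\pi\otimes\pi')(x)=\sum\pi(x_1)\otimes_L\pi'(x_2)\in M_{dd'}(L),\qquad \bar\pi(x)=\mbox{transpose of }\pi(Sx)$$
Following \cite{bb}, we call $\pi$ inner faithful if its kernel contains no nonzero Hopf ideal.

Maps are applied to matrices entry by entry. For a matrix $u$ over any algebra we put $(u^t)_{ij}=u_{ji}$; if the entries are themselves matrices, they are left untransposed. A corepresentation of $H$ is a matrix $u\in M_n(H)$ with $\Delta(u_{ij})=\sum_au_{ia}\otimes u_{aj}$ and $\varepsilon(u_{ij})=\delta_{ij}$. It is invertible, with inverse $S(u)$.

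\begin{defi}
A square matrix $u$ over an algebra is admissible if there is a sequence $(u_{[m]})_{m\in\Z}$ of invertible matrices such that
$$u_{[0]}=u,\qquad u_{[m+1]}=(u_{[m]}^{-1})^t$$
\end{defi}

The sequence is determined by $u$, so it is preserved by morphisms of algebras. A corepresentation $u$ is admissible, with $u_{[m]}=S^m(u)$ for $m$ even and $u_{[m]}=S^m(u)^t$ for $m$ odd, and all the $u_{[m]}$ are corepresentations. In particular $u^t=u_{[-1]}^{-1}$ is invertible.

We will use the following remark several times. Assume that $u$ and $u_{[1]}=(u^{-1})^t$ are invertible, and that $(u_{[1]}^{-1})^t=c\,QuQ$, where $c$ is a nonzero scalar and $Q$ is a diagonal matrix of signs. Then $u$ is admissible, and
\begin{equation}\label{period}
u_{[2m]}=c^m\,Q^muQ^m,\qquad u_{[2m+1]}=c^{-m}\,Q^mu_{[1]}Q^m
\end{equation}
because these matrices satisfy the recurrence in the Def.\ 1.1.

The next statement is the version for bijective antipodes of the construction in \cite{ba}, Th.\ 1.1.

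\begin{prop}
(i) Any representation of a Hopf algebra factors through an inner faithful representation of a quotient Hopf algebra, called its Hopf image.

(ii) Let $V,W\in M_n(M_d(L))$ be admissible. There exist a Hopf algebra $H$, corepresentations $v,w\in M_n(H)$ and an inner faithful representation $\pi$ such that $\pi(v)=V$, $\pi(w)=W$, and such that the entries of the $v_{[m]},w_{[m]}$ generate the algebra $H$. We call $(H,v,w,\pi)$ a minimal model for $(V,W)$.
\end{prop}

{\em Proof. (i)} Divide by the sum of all the Hopf ideals contained in the kernel.

{\em (ii)} Consider the algebra generated by the entries of $n\times n$ matrices $v_{[m]},w_{[m]}$, $m\in\Z$, with the relations saying that $v_{[m+1]}^t$ is the inverse of $v_{[m]}$ and that $w_{[m+1]}^t$ is the inverse of $w_{[m]}$. It is a Hopf algebra in which these matrices are corepresentations, with bijective antipode $v_{[m]}\mapsto v_{[m+1]}^t$, $w_{[m]}\mapsto w_{[m+1]}^t$ (cf.\ \cite{t1}, \cite{sc}). By admissibility it has a representation given by $v_{[m]}\mapsto V_{[m]}$, $w_{[m]}\mapsto W_{[m]}$. We take the Hopf image of this representation. $\qed$

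\begin{lemm}
Let $\pi:H\to M_d(L)$ be inner faithful, and let $u,u'\in M_N(H)$ be corepresentations.

(i) If $D\subset k^N$ is a subspace such that $\pi(u)$ maps $D\otimes_kL^d$ into itself, then $uD\subset D\otimes H$.

(ii) If $\pi(u)=\pi(u')$ then $u=u'$.

(iii) If the $k$-algebra $\pi(H)$ is residually finite dimensional, then so is $H$.
\end{lemm}

{\em Proof. (i)} After a change of basis over $k$, the space $D$ is spanned by the first $s$ basis vectors, and $\pi(u)$ is block upper triangular. Over a field, inversion preserves a block triangular shape. So $\pi(u_{[m]})$ is block upper triangular for $m$ even and block lower triangular for $m$ odd. In other words $\ker\pi$ contains the space
$$C={\rm span}\,\{S^m(u_{ij})\mid m\in\Z,\ i>s\geq j\}$$
If $i>s\geq j$ then $\varepsilon(u_{ij})=0$, and each term of $\sum_au_{ia}\otimes u_{aj}$ has a factor in $C$. As $S(C)=C$, it follows that $C$ is a coideal, and that the ideal generated by $C$ is a Hopf ideal. Thus $C=0$.

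{\em (ii)} Apply (i) to $u\oplus u'$ and to the diagonal of $k^N\oplus k^N$.

{\em (iii)} Let $J$ be the intersection of the ideals of finite codimension of $H$. This is the orthogonal of the finite dual $H^\circ$, which is a subalgebra of $H^*$ stable under composition with $S^{\pm1}$. Hence $J$ is a Hopf ideal. The hypothesis gives $J\subset\ker\pi$, so $J=0$. $\qed$

\section{Relationship with flatness}

The argument in the following Proposition is a standard one for Hopf modules; see \cite{mw} for more general results.

\begin{prop}
Assume that $H$ is left or right flat over a Hopf subalgebra $K$. If $\Phi\in M_n(K)$ is invertible in $M_n(H)$, then $\Phi^{-1}\in M_n(K)$.
\end{prop}

{\em Proof.} The antipode is an antiautomorphism of $H$ which maps $K$ onto itself, so we may assume that $H$ is flat as a left $K$-module. Consider the left $K$-module $M=H/K$. We first prove that $M$ is flat.

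The module $K\otimes M$, with the diagonal action, is free. Indeed, the map $x\otimes y\mapsto\sum x_1\otimes x_2y$ carries the action on the first factor to the diagonal action, and has inverse $x\otimes y\mapsto\sum x_1\otimes S(x_2)y$. By Lazard's theorem $H$ is a direct limit of free modules. Hence $H\otimes M$, with the diagonal action, is a direct limit of free modules, and is flat.

The comultiplication induces a coaction $M\to H\otimes M$, which we write $y\mapsto\sum y_{-1}\otimes y_0$. The endomorphisms of $H\otimes M$ given by
$$x\otimes y\mapsto\sum y_{-1}x\otimes y_0,\qquad x\otimes y\mapsto\sum S^{-1}(y_{-1})x\otimes y_0$$
are inverse to each other, and the first one carries the action of $K$ on the second factor to the diagonal action. Thus a direct sum of $\dim H$ copies of $M$ is flat, and so is $M$.

Left multiplication by $\Phi$ is an injective endomorphism of the right $K$-module $K^n$. By tensoring with $M$ we get that $\Phi$ is injective on $M^n$. But the classes in $M^n$ of the columns of $\Phi^{-1}$ are annihilated by $\Phi$, so they are zero. $\qed$
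\lvs
In the rest of this section $v,w\in M_n(H)$ are corepresentations. Their tensor product $v\otimes w$ is the corepresentation with entries $v_{ia}w_{jb}$. Identifying $k^n\otimes k^n$ with $M_n(k)$, it sends $X$ to $vXw^t$. Let $D\subset M_n(k)$ be a subspace which contains an invertible matrix $X_0$ and satisfies
$$vDw^t\subset D\otimes H$$
We fix a basis $(B_\alpha)$ of $D$, and we define a corepresentation $g$ by
$$vB_\beta w^t=\sum_\alpha B_\alpha\,g_{\alpha\beta}$$
The entries of the matrices $g_{[m]}$, $m\in\Z$, generate as an algebra a Hopf subalgebra $K\subset H$. The matrix $\Phi=vX_0w^t$ belongs to $M_n(K)$, and it is a product of three invertible elements of $M_n(H)$.

Assume now that $L$ has a non-archimedean absolute value. For a matrix $a$ over $L$, or over $M_d(L)$, let $\|a\|$ be the largest absolute value of its scalar entries. This norm is ultrametric and submultiplicative, and $|\det a|\leq\|a\|^N$ for $a\in M_N(L)$.

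\begin{defi}
A representation $\pi:H\to M_d(L)$ is integral if $\|\pi(g_{[m]})\|\leq1$ for all $m\in\Z$. For any representation we put
$$\lambda(\pi)=\left|\,\det\pi(v)\cdot\det\pi(w^t)\,\right|^{1/d}$$
where the determinants are taken in $M_{nd}(L)$.
\end{defi}

\begin{lemm}
Duals and tensor products of integral representations are integral. For any representations $\pi,\pi'$ we have $\lambda(\pi\otimes\pi')=\lambda(\pi)\lambda(\pi')$.
\end{lemm}

{\em Proof.} The antipode sends the entries of $g_{[m]}$ to those of $g_{[m+1]}$, and this gives the assertion on duals. For any corepresentation $u\in M_N(H)$ we have in $M_N(L)\otimes_LM_d(L)\otimes_LM_{d'}(L)$
$$(\pi\otimes\pi')(u)=\pi(u)_{12}\,\pi'(u)_{13},\qquad(\pi\otimes\pi')(u^t)=\pi'(u^t)_{13}\,\pi(u^t)_{12}$$
The first formula with $u=g_{[m]}$ gives the assertion on tensor products. For the last assertion use the first formula with $u=v$ and the second one with $u=w$, together with $\det(a_{12})=(\det a)^{d'}$ and $\det(b_{13})=(\det b)^d$. $\qed$

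\begin{theo}
(i) Any integral representation satisfies $\lambda(\pi)\leq1$.

(ii) If some integral representation satisfies $\lambda(\pi)<1$, then $\Phi^{-1}\notin M_n(K)$, and $H$ is neither left nor right flat over $K$.
\end{theo}

{\em Proof.} Let $\Psi\in M_n(K)$. Its entries are $k$-linear combinations of products of entries of the $g_{[m]}$. So there is a constant $C$, depending only on $\Psi$, such that $\|\rho(\Psi)\|\leq C$ for all integral representations $\rho$. If $\pi$ is integral of dimension $d$, then $\pi^{\otimes s}$ is integral of dimension $d^s$, and we get
$$|\det\pi^{\otimes s}(\Psi)|^{1/d^s}\leq C^n,\qquad s=1,2,\dots$$
For $\Psi=\Phi$ the left side is $|\det X_0|\,\lambda(\pi)^s$ by the Lemma 2.1, and (i) follows. If $\Phi^{-1}$ belonged to $M_n(K)$, then by taking $\Psi=\Phi^{-1}$ we would get that $\lambda(\pi)^{-s}$ is bounded as well, so that $\lambda(\pi)=1$. Together with the Prop.\ 2.1 this proves (ii). $\qed$

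\section{Two vertex models and their fusion}

We now look for matrices to which the Th.\ 2.1 can be applied. We fix two integers $n,r$, a partition of the indices $1,\dots,n$ into ``even'' and ``odd'' ones, a valued field $L$ and an element $z\in L$, in the following way.
\lvs
(A) If $k$ has characteristic $0$, then $n=4$, there are two even and two odd indices, and $r=2$. We take $L=k$, with an absolute value extending the $2$-adic one of $\Q$, and $z=4$.
\lvs
(B) If $k$ has characteristic $p$, then $n=2p$, all the indices are even, and $r=p$. We take $z$ transcendental over $\F_p$. If $k$ contains such an element we take $z\in k$ and $L=k$; otherwise $L=k(z)$. The absolute value extends the $z$-adic one of $\F_p(z)$.
\lvs
These choices are possible, since a non-archimedean absolute value extends to any field extension. Put $\e_{ij}=-1$ if $i,j$ are both odd and $\e_{ij}=1$ otherwise, and let $\e_i=\e_{ii}$. In both cases the following hold in $L$:
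\begin{equation}\label{data}
\sum_i\e_i=0,\qquad|r|<1,\qquad|z|<1,\qquad z\neq0,\qquad z\neq r
\end{equation}
In particular the four elements $z\pm1$ and $z-r\pm1$ have absolute value $1$.

Let $\Lambda=\bigoplus\Lambda^s$ be the graded $L$-algebra with generators $\theta_1,\dots,\theta_n$ and relations
$$\theta_i\theta_j=-\e_{ij}\theta_j\theta_i,\qquad\theta_i^2=0\ \mbox{ for $i$ even}$$
The ordered monomials in which the exponents of the even indices are at most $1$ form a basis. We denote again by $\theta_i$ the operator of left multiplication by $\theta_i$. Define operators $\partial_i$ by $\partial_i(\theta_i^ax)=a\,\theta_i^{a-1}x$ for monomials $x$ not involving $\theta_i$, and let $\sigma_i$ be the automorphism $\theta_j\mapsto\e_{ij}\theta_j$ of $\Lambda$. The $\sigma_i$ commute and have square $1$, and one checks on monomials that
$$\partial_i\theta_j+\e_{ij}\theta_j\partial_i=\delta_{ij},\qquad\partial_i\partial_j=-\e_{ij}\partial_j\partial_i,\qquad\partial_i^2=0\ \mbox{ for $i$ even}$$
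$$\sigma_i\theta_j=\e_{ij}\theta_j\sigma_i,\qquad\sigma_i\partial_j=\e_{ij}\partial_j\sigma_i$$
All these operators have integer matrices in the monomial basis. Euler's identity and $\sum\e_i=0$ give
\begin{equation}\label{euler}
\sum_a\theta_a\partial_a=s,\qquad\sum_a\e_a\partial_a\theta_a=-s\qquad\mbox{on }\Lambda^s
\end{equation}

Let $U=\Lambda^r$ and $d=\dim U$, and identify ${\rm End}_L(U)$ with $M_d(L)$ by using the monomial basis. We define four elements of $M_n(M_d(L))$ by
$$E_{ij}=\e_j\theta_i\partial_j,\qquad F_{ij}=\partial_i\theta_j,\qquad\Sigma={\rm diag}(\sigma_i),\qquad Q={\rm diag}(\e_i)$$

\begin{lemm}
We have $E^2=(1-r)E$ and $F^2=(r+1)F$, as well as
$$(E\Sigma)^t=\Sigma(1-F),\qquad(\Sigma E)^t=Q(1-F)\Sigma Q$$
\end{lemm}

{\em Proof.} The first two formulas follow from (\ref{euler}), applied on $\Lambda^{r-1}$ and on $\Lambda^{r+1}$. For the other two we use $\e_{ij}\theta_j\partial_i=\delta_{ij}-\partial_i\theta_j$:
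$$(E\Sigma)_{ji}=\e_i\theta_j\partial_i\sigma_i=\sigma_i\,\e_{ij}\theta_j\partial_i=\sigma_i(\delta_{ij}-\partial_i\theta_j)$$
$$(\Sigma E)_{ji}=\e_i\sigma_j\theta_j\partial_i=\e_i\e_j\,\e_{ij}\theta_j\partial_i\,\sigma_j=\e_i\e_j(\delta_{ij}-\partial_i\theta_j)\sigma_j\qquad\qed$$

\begin{defi}
For $x\in L$ let $R(x)=(x+E)\Sigma$. We put
$$V=R(z),\qquad W=z^{-1}R(z-1)$$
\end{defi}

{\em Comments.} Up to sign conventions, $R(x)$ is the well-known rational solution of the Yang--Baxter equation attached to a vector representation and an exterior power, for the Lie superalgebra $\mathfrak{gl}(2|2)$ in the case (A) and for $\mathfrak{gl}(2p)$ in the case (B). The invariant subspace found in the Prop.\ 3.2 is an instance of the fusion procedure of Kulish, Reshetikhin and Sklyanin \cite{krs}. The idea of following the singularities of an $R$-matrix along the whole sequence of iterated duals appears, for other purposes, in \cite{kkop}. No result from these papers is needed below.

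\begin{prop}
(i) $V$ and $W$ are admissible, and $V_{[2]}=c\,QVQ$, $W_{[2]}=c'\,QWQ$ for some $c,c'\in L$ with $|cc'|=1$.

(ii) $|\det V\cdot\det W^t|<1$.
\end{prop}

{\em Proof. (i)} Let $x\notin\{0,-1,r,r-1\}$. The Lemma 3.1 gives
\begin{equation}\label{transp}
R(x)^t=\Sigma(x+1-F)
\end{equation}
$$(x+E)(x+1-r-E)=x(x+1-r),\qquad(x-r+F)(x+1-F)=(x-r)(x+1)$$
Thus $R(x)$ is invertible, and by using once more the Lemma 3.1 we get
$$R(x)^{-1}=\frac{\Sigma(x+1-r-E)}{x(x+1-r)},\qquad R(x)_{[1]}=\frac{Q(x-r+F)\Sigma Q}{x(x+1-r)}$$
The latter matrix is invertible too, and its inverse is
$$c(x)\,Q\Sigma(x+1-F)Q=c(x)\,QR(x)^tQ,\qquad c(x)=\frac{x(x+1-r)}{(x-r)(x+1)}$$
So $R(x)_{[2]}=c(x)QR(x)Q$, and $R(x)$ is admissible by (\ref{period}). The same holds, with the same constant, for the nonzero scalar multiples of $R(x)$. By (\ref{data}) we may take $x=z$ and $x=z-1$, and the product
$$c(z)c(z-1)=\frac{(z-r+1)(z-1)}{(z+1)(z-r-1)}$$
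has absolute value $1$.

{\em (ii)} View $E,F$ as operators on the space $U^n$, of dimension $nd$, and let $a,b$ be their ranks. They factor through $\Lambda^{r-1}$ and $\Lambda^{r+1}$ respectively. In the case (A) the dimensions of $\Lambda^1,\Lambda^2,\Lambda^3$ are $4,8,12$, so $a+b\leq16$, while $nd=32$. In the case (B) we have $a,b\leq d$ and $n\geq4$. So $a+b<nd$ in both cases.

By the Lemma 3.1, $E/(1-r)$ and $F/(r+1)$ are idempotents. From $V=(z+E)\Sigma$ and $W^t=z^{-1}\Sigma(z-F)$ we get
$$\det V=\pm z^{nd-a}(z-r+1)^a,\qquad\det W^t=\pm z^{-b}(z-r-1)^b$$
The product has absolute value $|z|^{nd-a-b}<1$. $\qed$
\lvs
Consider now the space
$$D=\{X\in M_n(k)\mid X_{ij}=\e_{ij}X_{ji}\}$$
As a basis of $D$ we take the matrices $e_{ij}+\e_{ij}e_{ji}$ with $i<j$ and $e_{ii}$ with $i$ even, so that the coordinates of $X\in D$ are some of its entries. The space $D$ contains an invertible matrix $X_0$. In the case (B) we take the identity. In the case (A) we take the identity on the even indices and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on the odd ones.

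\begin{prop}
The operator $T$ on $M_n(k)\otimes_kU$ given by
$$(TX)_{ij}=\sum_{a,b}V_{ia}W_{jb}X_{ab}\qquad(X_{ab}\in U)$$
maps $D\otimes_kU$ into itself. Its restriction $G$ to this space is invertible, and $\|G\|\leq1$, $\|G^{-1}\|\leq1$.
\end{prop}

{\em Proof. Step I.} If $Z_{ab}\in\Lambda$ satisfy $Z_{ab}=\e_{ab}Z_{ba}$, then
\begin{equation}\label{dd}
\sum_{a,b}\partial_a\partial_bZ_{ab}=0
\end{equation}
Indeed, for $a\neq b$ the terms $(a,b)$ and $(b,a)$ cancel. For $a$ even we have $\partial_a^2=0$. For $a$ odd we are in characteristic zero, and $Z_{aa}=-Z_{aa}$ vanishes.

{\em Step II.} For $Y\in D\otimes U$ we define $\xi_j(Y)\in\Lambda^{r-1}$ and $\Omega Y\in D\otimes U$ by
$$\xi_j(Y)=\sum_a\e_a\partial_aY_{aj},\qquad(\Omega Y)_{ij}=\theta_i\,\xi_j(Y)+\e_{ij}\theta_j\,\xi_i(Y)$$
The operator $\Omega$ has an integer matrix. Write $\xi_j=\xi_j(Y)$. By (\ref{dd}) we have $\sum_a\e_a\partial_a\xi_a=0$. Together with (\ref{euler}) this gives
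\begin{align*}
\xi_j(\Omega Y)&=\sum_a\e_a\partial_a\theta_a\xi_j+\sum_a\e_a\e_{aj}\partial_a\theta_j\xi_a\\
&=(1-r)\xi_j+\xi_j-\theta_j\sum_a\e_a\partial_a\xi_a=(2-r)\xi_j
\end{align*}
Thus $\Omega^2=(2-r)\Omega$, and it follows that
\begin{equation}\label{omega}
(z-1+\Omega)(z-r+1-\Omega)=(z-1)(z-r+1)
\end{equation}

{\em Step III.} Let $X\in D\otimes U$, and define $Y\in D\otimes U$ by $Y_{ab}=\sigma_a\sigma_bX_{ab}$. We claim that $TX=(z-1+\Omega)Y$. We have
$$V_{ia}=z\delta_{ia}\sigma_a+\e_a\theta_i\partial_a\sigma_a$$
The Def.\ 3.1 and (\ref{transp}) give two expressions for the entries of $W$:
$$W_{jb}=z^{-1}\big((z-1)\delta_{jb}+\e_b\theta_j\partial_b\big)\sigma_b=\sigma_b\big(\delta_{jb}-z^{-1}\partial_b\theta_j\big)$$
By using the first expression, the contribution to $(TX)_{ij}$ of the first term of $V_{ia}$ is
$$(z-1)Y_{ij}+\sum_b\e_b\e_{ij}\e_{ib}\,\theta_j\partial_bY_{ib}=(z-1)Y_{ij}+\e_{ij}\theta_j\,\xi_i(Y)$$
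By using the second expression, the contribution of the second term of $V_{ia}$ is
$$\theta_i\,\xi_j(Y)-z^{-1}\theta_i\sum_{a,b}\partial_a\partial_bZ_{ab},\qquad Z_{ab}=\e_a\e_b\e_{ab}\,\sigma_a\sigma_b\theta_jX_{ab}$$
The last sum vanishes by (\ref{dd}), and the claim is proved.

The map $X\mapsto Y$ is diagonal in our basis, with entries $\pm1$. Hence $\|G\|\leq1$. The right side of (\ref{omega}) has absolute value $1$, so $G$ is invertible and $\|G^{-1}\|\leq1$. $\qed$

\section{Construction of the counterexamples}

\begin{theo}
Over any field $k$ there exist a Hopf algebra $H$ and a Hopf subalgebra $K\subset H$ with the following properties.

(i) $S^4=id$, and $S^2=id$ if $k$ has positive characteristic.

(ii) $H$ and $K$ are finitely generated as algebras.

(iii) $H$ is residually finite dimensional, hence weakly finite. If $k$ is not algebraic over a finite field then $H$ has an inner faithful representation $H\to M_N(k)$, with $N=64$ in characteristic zero.

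(iv) Some square matrix over $K$ is invertible over $H$ but not over $K$.

(v) $H$ is neither left nor right flat over $K$.
\end{theo}

{\em Proof.} We use the notations of the third section.

{\em Step I.} By the Prop.\ 3.1 (i) and the Prop.\ 1.1 the pair $(V,W)$ has a minimal model $(H_1,v,w,\pi)$. The matrix $\pi(v\otimes w)$ is the operator $T$ of the Prop.\ 3.2, so the Lemma 1.1 (i) shows that $vDw^t\subset D\otimes H_1$. We are therefore in the situation of the second section, with $\pi(g)=G$.

We claim that $\pi$ is integral. As $S^2$ is multiplicative, the Prop.\ 3.1 (i) gives
$$\pi(S^2(v\otimes w))=cc'\,(Q\otimes Q)\,T\,(Q\otimes Q)$$
The operator $Q\otimes Q$, that is $X\mapsto QXQ$, acts on our basis of $D$ by a diagonal matrix of signs $P$. By restriction to $D$ we get $G_{[2]}=cc'\,PGP$. Since $|cc'|=1$, the formula (\ref{period}) shows that each $\|G_{[m]}\|$ is equal to $\|G\|$ or to $\|G^{-1}\|$. The claim follows from the Prop.\ 3.2. Also, $\lambda(\pi)<1$ by the Prop.\ 3.1 (ii).

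{\em Step II.} We remove the constants $c,c'$ by passing to
$$\rho=\pi\otimes\bar\pi:H_1\to M_{d^2}(L)$$
(this doubling is used for another purpose in \cite{ba}, Prop.\ 3.1). By the Lemma 2.1 both $\bar\pi$ and $\rho$ are integral, and the Th.\ 2.1 (i) gives
$$\lambda(\rho)=\lambda(\pi)\lambda(\bar\pi)\leq\lambda(\pi)<1$$
By (\ref{period}) we have $V_{[2]}=c\,QVQ$ and $V_{[3]}=c^{-1}QV_{[1]}Q$. These equalities say that
$$\pi(S^2v_{ij})=c\,\e_i\e_j\,\pi(v_{ij}),\qquad\bar\pi(S^2v_{ij})=c^{-1}\e_i\e_j\,\bar\pi(v_{ij})$$
As $S^2(v)$ is a corepresentation, we get $\rho(S^2(v))=\rho(QvQ)$. In the same way we get $\rho(S^2(w))=\rho(QwQ)$.

{\em Step III.} Let $H$ be the Hopf image of $\rho$. We keep the notations $v,w,g,\rho$ for the objects induced on $H$, and we let $K\subset H$ be the Hopf subalgebra generated by the entries of $g$. The Lemma 1.1 (ii) shows that in $H$ we have
$$S^2(v)=QvQ,\qquad S^2(w)=QwQ$$
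The algebra $H$ is generated by the entries of the matrices $S^m(v),S^m(w)$. Since $Q^2=1$, the automorphism $S^4$ fixes these generators. In the case (B) we have $Q=1$, so $S^2$ fixes them. This proves (i). It follows that only the values $0\leq m\leq3$ are needed for generating $H$ and $K$, and this proves (ii).

If $L=k$ then $\rho$ is an inner faithful representation over $k$ of dimension $d^2$, and $d=8$ in the case (A). If $L\neq k$ then $L$ is the field of rational functions $k(z)$, and by (ii) the algebra $\rho(H)$ is contained in $M_{d^2}(k[z,f^{-1}])$ for some nonzero polynomial $f$. The latter algebra is residually finite dimensional, as one sees by reducing modulo the irreducible polynomials not dividing $f$. In both cases the Lemma 1.1 (iii) shows that $H$ is residually finite dimensional. Then $H$ embeds in a product of finite dimensional algebras, so it is weakly finite. This proves (iii).

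Finally, $\rho$ is an integral representation of $H$ with $\lambda(\rho)<1$. The Th.\ 2.1 (ii) gives (iv), for the matrix $\Phi=vX_0w^t$, and also (v). $\qed$
\lvs
{\em Example.} Let $k=\F_2$. Then $n=4$, $U=\Lambda^2$ has dimension $6$, and $c=c'=1$, so the second step is not needed. With $X_0=1$ we have $EF=0$, and
$$\pi(\Phi)=z^{-1}(z+E)(z-F)=z+E-F$$
The matrices in $\pi(K)$ have no pole at $z=0$. By evaluating them there we get a $K$-module of dimension $6$, on which $\Phi$ becomes a $24\times24$ matrix of rank at most $8$. This shows directly that $\Phi$ is not invertible over $K$.

\section{Relationship with the quotients}

Let $K^+=K\cap\ker\varepsilon$. One of the main uses of $(\star)$ is that it allows one to recover $K$ from the quotient coalgebra $H/K^+H$, as in \cite{t2}. This consequence fails as well in the residually finite dimensional case.

\begin{prop}
Let $K\subset H$ be as in the Th.\ 4.1. There is a finitely generated Hopf subalgebra $H'$, with $K\subsetneq H'\subset H$, such that the inclusion $K\subset H'$ is an epimorphism of algebras. We have $K^+H=H'^+H$, and $H'$ is neither left nor right flat over $K$.
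\end{prop}

{\em Proof.} Let $H'$ be the Hopf subalgebra generated by $K$ and by the entries of $\Phi^{-1}$. These entries lie in a finite dimensional subcoalgebra and $S^4=id$, so $H'$ is finitely generated. It is different from $K$, and it is not flat over $K$ by the Prop.\ 2.1.

Consider the $H'$-bimodule $\mathcal B=H'\otimes_KH'$, its element $e=1\otimes1$, and the set
$$K'=\{x\in H'\mid xe=ex\}$$
This is a subalgebra containing $K$. From $\Phi e=e\Phi$ we get $e\Phi^{-1}=\Phi^{-1}e$, so $K'$ contains the entries of $\Phi^{-1}$. The map $x\otimes y\mapsto Sy\otimes Sx$ is well defined on $\mathcal B$, so $K'$ is stable under $S$. The map
$$\mathcal B\to H'\otimes\mathcal B,\qquad x\otimes y\mapsto\sum x_1y_1\otimes(x_2\otimes y_2)$$
is well defined too. By applying it to $xe=ex$ we get $\sum x_1\otimes(x_2e-ex_2)=0$, so $\Delta(K')\subset H'\otimes K'$. Symmetrically, $\Delta(K')\subset K'\otimes H'$. Thus $K'$ is a Hopf subalgebra, and so $K'=H'$.

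Let $\varphi,\psi$ be morphisms of algebras defined on $H'$ which agree on $K$. Then $x\otimes y\mapsto\varphi(x)\psi(y)$ is well defined on $\mathcal B$, and $xe=ex$ gives $\varphi(x)=\psi(x)$. So the inclusion is an epimorphism. In the same way, the map $x\otimes y\mapsto\varepsilon(x)y$ from $\mathcal B$ to $H'/K^+H'$ shows that $H'^+=K^+H'$, and it follows that $H'^+H=K^+H$. $\qed$
\lvs
{\em Note.} Non-surjective epimorphisms of Hopf algebras were first found by Chirvasitu \cite{c1}. In his examples the antipode of the source is not bijective, whereas here both algebras are residually finite dimensional and satisfy $S^4=id$.

\end{document}
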